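\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Existence of Cuts for Approximate Equilibria]
{A Short Proof of the Existence of Cuts for Approximate Equilibria
of Mixed-Integer Generalized Nash Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duguet, Harks, Schmidt, and Schwarz compute approximate equilibria of
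mixed-integer generalized Nash games by branch-and-cut. Their main
theorem states that an integer-feasible vertex solution of a node
problem can be cut off if it is not an equilibrium. Its proof uses
separate constructions for two kinds of proxy variables and three
classes of cost functions. We give a short proof with one construction
and no case distinction: the vertex is not a limit of equilibrium
tuples, so a ball around it yields an intersection cut. The three
classes of cost functions are replaced by the weaker requirement of
continuity in the rivals' strategies. Under the original assumptions,
the radius of the ball is given by an explicit formula. We also include
brief proofs of the correctness of the method and of its finite
termination for standard Nash games.
\end{abstract}

\keywords{Generalized Nash equilibrium problems, Mixed-integer games,
Approximate equilibria, Branch-and-cut, Intersection cuts}

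\maketitle

\section{Introduction}

Generalized Nash equilibrium problems (GNEPs) describe competition for
shared resources, for instance in networks or in energy markets. Once
some decisions are discrete, exact equilibria often do not exist, and
one asks for approximate ones instead. \citet{DHSSa} give a
branch-and-cut (B\&C) method for this task. It works on a relaxation in
which the costs and the best-response values of the players are
replaced by proxy variables. Because of these proxies, an
integer-feasible solution of the relaxation need not be an equilibrium.
The method can then continue only if some inequality removes this
solution and keeps the equilibria. The existence of such an inequality
for GNEPs is the main theorem of their paper, stated in its
Section~4.1. The purpose of this note is to prove it in a simpler way.

\subsection{Our Contributions}

\paragraph{\textbf{A Single Cut}}
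The original proof first finds a proxy variable that has a wrong value.
It then distinguishes whether this variable stands for a best-response
value or for a cost and, in the latter case, to which of three classes
the cost function belongs. This leads to three kinds of convex
equilibrium-free sets and a separate gradient cut, analyzed in five
lemmas. We show that none of these constructions is needed. One passage
to the limit gives an equilibrium-free ball (Lemma~\ref{lem:ball}), and
the triangle inequality turns the ball into an intersection cut
(Theorem~\ref{thm:main}). These two steps are the entire proof. The
original theorem is the special case stated in
Corollary~\ref{cor:source}.

\paragraph{\textbf{Weaker Assumptions}}
Convexity, concavity, differentiability, and Lipschitz continuity of
the costs play no role in the argument. After a small change of the
relaxation, the constraints need not be affine either
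(Remark~\ref{rem:nonlinear}). Under the original assumptions, the cut
can be written down explicitly (Proposition~\ref{prop:radius}).

\paragraph{\textbf{Correctness and Finite Termination}}
To cover all three theorems of \citet{DHSSa}, we also prove that the
method is correct (Theorem~\ref{thm:correct}) and that it is finite for
standard Nash equilibrium problems (NEPs) with finitely many
best-response sets (Theorem~\ref{thm:finite}). These two proofs are
condensed forms of theirs and contain no new idea.

\subsection{Related Work}

The model, the algorithm, and the notion of a cut used below are those
of \citet{DHSSa}, who build on their method for exact equilibria
\citep{DHSSb}. Both papers use the integrality of constraint values to
keep a deviation feasible near the current point, a device from bilevel
optimization \citep{FLMS}. We use it for the same purpose. Best-response
cuts for NEPs appear in \citet{DS}. For finite integer games with shared
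constraints, \citet{HLHM} obtain globally valid cuts from affine
encodings of the costs and of the feasibility of deviations. Their
setting has no continuous strategies.

Deriving a cut from a ball is an old idea. It goes back to the paper of
\citet{Balas} that introduced intersection cuts (ICs). \citet{BCM} use
balls to separate vertices from an arbitrary closed set given by a
distance oracle, and \citet{QD} derive ICs from $\ell_p$-balls. Radii of
the form ``violation divided by a Lipschitz constant'' are used by
\citet{GMPS}. Finally, our limit argument is modeled on the standard
proof that an optimal-value function is upper semi-continuous
\citep{Berge}. We claim none of these tools as new. What we add is the
observation that an equilibrium-free ball always exists in the setting
of \citet{DHSSa}, which makes their case analysis unnecessary. The only
theorem we quote is that a real-valued convex function on~$\R^m$ is
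continuous \citep[Corollary~10.1.1]{Rock}.

\section{Problem Statement}

Let $N=\{1,\dots,n\}$ be the set of players. Given the strategies
$x_{-i}$ of her rivals, player~$i$ minimizes her cost
$\pi_i(x_i,x_{-i})$ over
\[
  X_i(x_{-i}) := \{x_i\in\Z^{k_i}\times\R^{l_i} :
  g_i(x_i,x_{-i})\le 0\}.
\]
The real-valued functions $\pi_i$ and $g_{i,1},\dots,g_{i,m_i}$, the
components of~$g_i$, are defined on $\prod_{j\in N}\R^{k_j+l_j}$. We
write $W$ for the set of profiles~$x$ with $x_i\in X_i(x_{-i})$ for
all~$i$, and $\hat W:=\{x: g_i(x)\le0\text{ for all }i\}$ for its
continuous relaxation. We keep the standing assumption of
\citet{DHSSa}.

\begin{assumption}\label{ass:standing}
The set $W$ is non-empty and $\hat W$ is compact. Each $\pi_i$ is
bounded and lower semi-continuous on~$\hat W$. For $x\in W$ and
$i\in N$, the set $X_i(x_{-i})$ is compact and $\pi_i(\cdot,x_{-i})$ is
lower semi-continuous on it.
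\end{assumption}

Hence, for $x\in W$, the best-response value
$\Phi_i(x_{-i}):=\min\{\pi_i(y_i,x_{-i}):y_i\in X_i(x_{-i})\}$ is
attained. Fix $\alpha_i>0$ and $\beta_i\ge0$ for all $i\in N$. The set
of \emph{$(\alpha,\beta)$-Nash equilibria}, or equilibria for short, is
\[
  \E:=\{x\in W:\pi_i(x)\le\alpha_i\Phi_i(x_{-i})+\beta_i
  \text{ for all } i\in N\}.
\]
\citet{DHSSa} take $\alpha_i\ge1$ if the best-response values are
nonnegative and use the reciprocal factors if they are nonpositive.
Allowing any $\alpha_i>0$ covers both conventions.

\section{The Algorithm}

The method works with points $z=(x,\lambda,\eta,\xi)\in\R^d$, where
$\lambda\in\R$ and where $\eta,\xi\in\R^N$ are proxies for
$\Phi(x):=(\Phi_i(x_{-i}))_{i\in N}$ and $\pi(x):=(\pi_i(x))_{i\in N}$.
For $x\in\E$, we call
\[
  z(x):=(x,0,\Phi(x),\pi(x))
\]
an \emph{equilibrium tuple}. Choose $\eta^+,\xi^-\in\R^N$ with
$\Phi(x)\le\eta^+$ and $\pi(x)\ge\xi^-$ for all $x\in W$. The feasible
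set of the root node is
\[
  F_0:=\Bigl\{z : x\in\hat W,\ \eta\le\eta^+,\ \xi\ge\xi^-,\
  \lambda\ge\frac{\xi_i-\beta_i}{\alpha_i}-\eta_i
  \text{ for all } i\in N\Bigr\}.
\]
It contains every equilibrium tuple. The feasible set $F_t$ of a
node~$t$ consists of the points of $F_0$ that satisfy the branching
constraints and cuts on the path to~$t$. Since
$\{z\in F_0:\lambda\le c\}$ is bounded for every~$c$, the minimum
of~$\lambda$ over $F_t$ is attained if $F_t$ is closed and non-empty.

\begin{definition}
An inequality is an \emph{approximate-Nash-equilibrium cut (ANE-cut)}
for $z^*\in F_t$ if it is violated by $z^*$ and holds for all
equilibrium tuples in~$F_t$.
\end{definition}

Starting with the root, each open node $t$ is processed as follows.
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{step:solve} If $F_t$ has no point with $\lambda\le0$, prune
  the node. Otherwise, let $z^*=(x^*,\lambda^*,\eta^*,\xi^*)$ minimize
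  $\lambda$ over~$F_t$.
\item If $x^*\notin W$, replace the node by two children, branching on
  an integer variable with a fractional value.
\item If $x^*\in W$, compute a best response $y_i^*$ to $x^*_{-i}$ for
  each $i\in N$. If $x^*\in\E$, stop and return~$x^*$.
\item\label{step:cut} If $x^*\in W\setminus\E$, add an ANE-cut for
  $z^*$ to $F_t$ and go to Step~\ref{step:solve}.
\end{enumerate}

\begin{theorem}\label{thm:correct}
If the method terminates, it returns an equilibrium or $\E$ is empty.
\end{theorem}

\begin{proof}
A returned profile belongs to~$\E$. If $x\in\E$, then $z(x)$ lies
in~$F_0$. A node containing $z(x)$ is not pruned, keeps $z(x)$ when a
cut is added, and passes it to a child when it branches. Thus, an open
node remains until a profile is returned.
\end{proof}

\section{Cuts and Finite Termination}

In this section, $z^*$ and $y^*$ are as in Step~\ref{step:cut}. In
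particular, $x^*\in W\setminus\E$. Let
\[
  N^\eta:=\{i\in N:\eta_i^*>\Phi_i(x^*_{-i})\}.
\]
Since $x^*$ is not an equilibrium, the definition of $\E$ shows that
\begin{equation}\label{eq:slack}
  \pi_i(x^*)\le\alpha_i\eta_i^*+\beta_i\ \text{ for all } i\in N
  \quad\Longrightarrow\quad N^\eta\ne\emptyset.
\end{equation}

\subsection{Generalized Nash Equilibrium Problems}

We say that player~$i$ satisfies the \emph{gap condition} if
\[
  g_{i,j}(y_i^*,x_{-i})\notin(0,1)
  \quad\text{for all } x\in\E \text{ and } j=1,\dots,m_i.
\]

\begin{assumption}\label{ass:cut}\hfill
\begin{enumerate}[label=(\roman*)]
\item For all $i\in N$, the maps $\pi_i(y_i^*,\cdot)$ and
  $g_i(y_i^*,\cdot)$ are continuous.
\item If $N^\eta$ is non-empty, one of its members satisfies the gap
  condition.
\end{enumerate}
\end{assumption}

Any norm would do in the next two results. We let $\norm{\cdot}$ be the
$\ell_1$-norm.

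\begin{lemma}\label{lem:ball}
Under Assumption~\ref{ass:cut}, there is a $\rho>0$ with
$\norm{z(x)-z^*}\ge\rho$ for all $x\in\E$.
\end{lemma}

\begin{proof}
Otherwise, there are $x^\nu\in\E$ with $z(x^\nu)\to z^*$, so that
$x^\nu\to x^*$ and $\Phi(x^\nu)\to\eta^*$. As $\pi_i$ is lower
semi-continuous, the equilibrium inequalities for $x^\nu$ give
$\pi_i(x^*)\le\alpha_i\eta_i^*+\beta_i$ for all~$i$ in the limit.
By~\eqref{eq:slack} and Assumption~\ref{ass:cut}, some $i\in N^\eta$
satisfies the gap condition. Because
$g_i(y_i^*,x^\nu_{-i})\to g_i(y_i^*,x^*_{-i})\le0$, all components of
$g_i(y_i^*,x^\nu_{-i})$ are eventually below~$1$ and hence nonpositive.
Thus, $y_i^*\in X_i(x^\nu_{-i})$ for large~$\nu$, and
\[
  \eta_i^*=\lim_{\nu\to\infty}\Phi_i(x^\nu_{-i})
  \le\lim_{\nu\to\infty}\pi_i(y_i^*,x^\nu_{-i})=\Phi_i(x^*_{-i}).
\]
This contradicts $i\in N^\eta$.
\end{proof}

\begin{theorem}\label{thm:main}
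Suppose that Assumption~\ref{ass:cut} holds, that $F_t$ is a
polyhedron, and that $z^*$ is a vertex of~$F_t$. Then, there is an IC
that is an ANE-cut for~$z^*$.
\end{theorem}

\begin{proof}
Choose $d$ linearly independent constraints $Az\le b$ of $F_t$ that are
active at~$z^*$. Let $s(z):=b-Az$ be their slacks, and let
$r_1,\dots,r_d$ be the columns of~$-A^{-1}$, i.e., the rays of the basis
cone. Then, $z-z^*=\sum_j s_j(z)\,r_j$ for all~$z$. With $\rho$ from
Lemma~\ref{lem:ball}, consider the affine inequality
\begin{equation}\label{eq:cut}
  \sum_{j=1}^d\norm{r_j}\,s_j(z)\ge\rho.
\end{equation}
It is tight at the points $z^*+\rho r_j/\norm{r_j}$ where the rays leave
the ball of radius~$\rho$ around~$z^*$, so it is the IC of this ball. It
is violated by $z^*$ since $s(z^*)=0$. Every equilibrium tuple
$z\in F_t$ has $s(z)\ge0$ and therefore satisfies
\[
  \rho\le\norm{z-z^*}\le\sum_{j=1}^d\norm{r_j}\,s_j(z).\qedhere
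\]
\end{proof}

The main theorem of \citet{DHSSa} asserts the existence of an IC or a
gradient cut under the hypotheses of the next corollary. We see that an
IC always suffices.

\begin{corollary}\label{cor:source}
Let $z^*$ be a vertex of $F_t$ and suppose the following.
\begin{enumerate}[label=(\alph*)]
\item All $g_i$ and all cuts added so far are affine.
\item Each $\pi_i$ is convex and differentiable, or concave in $x$ and
  affine in~$x_{-i}$, or Lipschitz continuous in $x$ and convex
  in~$x_{-i}$.
\item For $i\in N^\eta$, each value $g_{i,j}(y_i^*,x_{-i})$ with
  $x\in\E$ is integral or nonpositive.
\end{enumerate}
Then, there is an IC that is an ANE-cut for~$z^*$.
\end{corollary}

\begin{proof}
By (a), $F_t$ is a polyhedron and $g_i$ is continuous. By (b),
$\pi_i(y_i^*,\cdot)$ is convex and hence continuous. Condition (c)
implies the gap condition.
\end{proof}

It is enough that (c) holds for one member of~$N^\eta$. Moreover, as in
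the original proof, (c) is not needed if $\xi_i^*<\pi_i(x^*)$ for
some~$i$, since lower semi-continuity alone then rules out
$z(x^\nu)\to z^*$.

This completes the proof of the main theorem. The rest of this
subsection consists of complements, which are not used above. We first
show how to compute a radius.

\begin{proposition}\label{prop:radius}
Let Assumption~\ref{ass:cut} hold and put $v^i:=(y_i^*,x^*_{-i})$.
Suppose that $L\ge1$ satisfies
\begin{equation}\label{eq:L}
  |f(v+h)-f(v)|\le L\norm{h}\quad\text{whenever }\norm{h}\le1
\end{equation}
for all pairs $(f,v)$ of the form $(\pi_i,x^*)$, $(\pi_i,v^i)$, or
$(g_{i,j},v^i)$. Let $\delta$ be the largest of the numbers
$\pi_i(x^*)-\xi_i^*$, for $i\in N$, and $\eta_i^*-\Phi_i(x^*_{-i})$, for
$i$ satisfying the gap condition. Then, $\delta>0$ and
Lemma~\ref{lem:ball} holds with $\rho=\min\{1,\delta\}/L$.
\end{proposition}

\begin{proof}
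If $\xi^*\ge\pi(x^*)$, then $\lambda^*\le0$ yields the premise
of~\eqref{eq:slack}. Hence, $\delta>0$ in any case. Suppose that
$\tau:=\norm{z(x)-z^*}<\rho$ for some $x\in\E$. For all~$i$, we get
\[
  \pi_i(x^*)-\xi_i^*\le L\norm{x-x^*}+|\pi_i(x)-\xi_i^*|\le L\tau.
\]
If $i$ satisfies the gap condition, then
$g_{i,j}(y_i^*,x_{-i})\le L\tau<1$ for all~$j$ implies
$y_i^*\in X_i(x_{-i})$. Thus,
$\Phi_i(x_{-i})\le\Phi_i(x^*_{-i})+L\norm{x-x^*}$ and
\[
  \eta_i^*-\Phi_i(x^*_{-i})
  \le L\norm{x-x^*}+|\Phi_i(x_{-i})-\eta_i^*|\le L\tau.
\]
Together, this gives the contradiction $\delta\le L\tau<\delta$.
\end{proof}

\begin{remark}
In Corollary~\ref{cor:source}, a constant $L$ is readily available. If
$f$ is Lipschitz continuous, its Euclidean Lipschitz constant
satisfies~\eqref{eq:L}. If $f$ is convex or concave, so does
$M:=\max_{k,\pm}|f(v\pm e_k)-f(v)|$, where the $e_k$ are the unit
vectors. Indeed, $v+h$ is a convex combination of $v$ and the points
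$v\pm e_k$ in which the latter have total weight~$\norm{h}$. For
convex~$f$, this gives $f(v+h)-f(v)\le M\norm{h}$ and
$f(v)-f(v+h)\le f(v-h)-f(v)\le M\norm{h}$. For concave $f$, consider
$-f$. Now take for $L$ the maximum of $1$ and these constants.
\end{remark}

\begin{remark}\label{rem:nonlinear}
\citet{DHSSa} expect that convex instead of affine constraints suffice
for deriving ICs. An annotation in the source file of their paper
suggests a box relaxation for this purpose. This works for all
constraints that satisfy Assumptions~\ref{ass:standing}
and~\ref{ass:cut}. Replace $\hat W$ in the definition of $F_0$ by a box
containing it, so that all $F_t$ are polyhedra. The only new situation
is a vertex $z^*$ for which $x^*$ meets the integrality constraints but
lies outside~$\hat W$. Then, \eqref{eq:cut} is an ANE-cut with $\rho>0$
equal to the distance from $x^*$ to the compact set
$\hat W\supseteq\E$.
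\end{remark}

The gap condition, in contrast, cannot simply be dropped.

\begin{example}
Player~1 minimizes $1-x_1$ over the integers $x_1\in[0,1-x_2]$, and
player~2 chooses $x_2\in[0,1]$ at cost~$0$. Let $\alpha=(1,1)$,
$\beta=\xi^-=(0,0)$, and $\eta^+=(1,0)$. The point $z^*$ with
$x^*=(0,0)$, $\lambda^*=0$, and $\eta^*=\xi^*=(1,0)$ is an optimal
vertex of~$F_0$, and $x^*\notin\E$. However, $(0,\varepsilon)\in\E$ for
all $\varepsilon\in(0,1]$, and the corresponding tuples tend to $z^*$ as
$\varepsilon\to0$. Hence, no ANE-cut for $z^*$ defines a closed set.
\end{example}

\subsection{Standard Nash Equilibrium Problems}

Now let $X_i(x_{-i})=X_i$ be independent of the rivals. As in
\citet{DHSSa}, we add the constraints $\xi\ge\pi(x)$ to~$F_0$. We also
assume with them that $\pi_i(y_i,\cdot)$ is upper semi-continuous on the
projection of $\hat W$ to the rivals' strategies for all $y_i\in X_i$.
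This only serves to keep the sets $F_t$ closed. Let
$\mathrm{BR}_i(x_{-i})$ be the set of best responses to~$x_{-i}$, and
let $\mathcal{BR}_i:=\{\mathrm{BR}_i(x_{-i}):x\in W\}$.

\begin{theorem}\label{thm:finite}
In Step~\ref{step:cut}, the set $N^\eta$ is non-empty, and
\begin{equation}\label{eq:br}
  \eta_i\le\pi_i(y_i^*,x_{-i})
\end{equation}
is an ANE-cut for every $i\in N^\eta$. If these cuts are used and all
$\mathcal{BR}_i$ are finite, each node receives at most
$\sum_{i\in N}|\mathcal{BR}_i|$ cuts and the method terminates.
\end{theorem}

\begin{proof}
Since $\lambda^*\le0$ and $\xi^*\ge\pi(x^*)$,
implication~\eqref{eq:slack} gives $N^\eta\ne\emptyset$.
Inequality~\eqref{eq:br} holds for all equilibrium tuples because
$y_i^*\in X_i$, and it fails at $z^*$ for $i\in N^\eta$.

Label this cut with the pair $(i,\mathrm{BR}_i(x^*_{-i}))$. Suppose that
a later solution $(x',\lambda',\eta',\xi')$ at the same node leads to a
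cut with the same label. Then, $y_i^*$ is a best response to~$x'_{-i}$,
so~\eqref{eq:br} gives
$\eta'_i\le\pi_i(y_i^*,x'_{-i})=\Phi_i(x'_{-i})$. But then no cut is
added for player~$i$. Hence, no label repeats, which proves the bound.
The tree is finite because each branching shrinks the range of a bounded
integer variable.
\end{proof}

\section{Conclusion}

ANE-cuts exist because the vertex to be removed has a positive distance
from the equilibrium tuples. This follows from continuity and the gap
condition alone. Our result concerns existence and does not replace the
tailored cuts of \citet{DHSSa} in computations. Those may be much deeper
than~\eqref{eq:cut}, and their gradient cuts are valid in the whole
tree. Like their theorem, ours does not imply finite termination for
GNEPs. Whether the ball cut is useful in practice for cost functions
outside their three classes remains to be tested.

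\end{document}
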